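\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\MT}{MT}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathbb{G}}

\title{Gaussian approximation for higher criticism\\ via a single interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higher criticism tests a global null hypothesis by scanning many $p$-values over a range of significance levels.
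Its null distribution under dependence was derived by \citet{Qiu25} from a Gaussian coupling theorem for suprema of empirical processes with $\beta$-mixing observations.
We give a short proof of that theorem, in a stronger form.
One interpolation compares the maximum of a sum of independent vectors with the maximum of an arbitrary centered Gaussian vector.
It approximates the big blocks, corrects their covariance and, when the Gaussian vector is zero, removes the small blocks.
One symmetrization reduces the function class to a finite net.
No concentration inequality for suprema and no local maximal inequality is used.
The limit laws of the higher criticism and multi-level thresholding statistics follow, for $t$-statistics without any bivariate Cram\'er type theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Many large-scale studies begin by asking whether any of a large number of null hypotheses is false, when the false ones are expected to be few and the evidence against each is weak.
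Given $p$-values $p_1,\dots,p_p$, the higher criticism of \citet{DJ04} answers this question with the statistic
\begin{equation}
\label{eq:HC}
\HC_p^*=\sup_{\alpha\in[\alpha_1,\alpha_2]}\frac{\sum_{j=1}^p(1_{\{p_j\le\alpha\}}-\alpha)}{(p\alpha(1-\alpha))^{1/2}}.
\end{equation}
For independent uniform $p$-values, \citet{Jae79} found its limit law by coupling the empirical process with a Brownian bridge.
Dependent or non-Gaussian test statistics were studied by \citet{HJ10}, \citet{DHJ11} and \citet{ZCX13}.
Recently, \citet{Qiu25} obtained the limit law for dependent $t$-statistics with $2+\delta$ moments.
The main theorem of that paper, its Theorem 2, couples the supremum of an empirical process of $\beta$-mixing observations with the supremum of a Gaussian process.

The proof in \citet{Qiu25} has three separate parts.
The big blocks are treated by the theorem of \citet{CCK14}, which rests on Stein's method, a deviation inequality for empirical suprema and a local maximal inequality.
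The small blocks need the maximal inequality again.
The covariance is then corrected by a second Stein argument and Borell's inequality.
The most direct alternative we know is to use the couplings of \citet{CCK16} instead.
Their proofs need the same inequalities for suprema, separate approximation and comparison theorems, and a truncation of Gaussian summands, and their empirical process coupling restricts the entropy in terms of the sample size.

In this paper, we prove the theorem from two elementary lemmas, and otherwise use only the VC covering bound, Dudley's inequality and Strassen's theorem.
There are two observations.
First, the Gaussian end of an interpolation never has to be split into summands.
It can therefore have any covariance, including zero, and one computation replaces all three parts above.
Second, on a fine net the discretization error is small even without cancellation.
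We can thus put absolute values inside the sum and estimate it one position within the blocks at a time.

The techniques are not new, and our contribution is this economical use of them.
Smoothing a maximum by a log-sum-exp follows \citet{Cha05}.
The leave-one-out interpolation and the stability of the exponential weights come from \citet{Rol13} and \citet{CCK13,CCK17}.
The closest results to our Lemma~\ref{lem:compare} are Theorems 3.1 and 3.2 of \citet{CCK16}.
Related finite-dimensional arguments include the Lindeberg proof of \citet{Sun19}, the approximate moment matching of \citet{CMU26}, and the interpolation with paired increments of \citet{CCKK26}.
Lemma~\ref{lem:net} uses the offset and shifted symmetrization of \citet{LRS15} and \citet{ZH18}.
The blocking scheme is classical; see \citet{Yu94}.

Section~\ref{sec:GA} states the Gaussian approximation theorems, and Section~\ref{sec:HC} states their consequences for higher criticism.
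Section~\ref{pf:HC} proves the consequences, Section~\ref{pf:GA} the approximation theorems, and Section~\ref{pf:lemmas} the lemmas.
The whole proof of the main theorem consists of Sections~\ref{pf:GA}, \ref{pf:compare} and \ref{pf:net}, which can be read directly after Section~\ref{sec:GA}.

\section{Gaussian approximation theorems}
\label{sec:GA}
We first fix notation.
Write $Qf=\int f\,dQ$, let $\|\cdot\|_{Q,r}$ be the $L_r(Q)$ norm, and let $\|\xi\|_r$ be the $L_r$ norm of a random variable, with $1/\infty=0$.
The symbol $\|\cdot\|_{\F}$ denotes the supremum norm over $\F$, and $|\cdot|_\infty$ the largest absolute entry of a vector or matrix.
For $B\subset\R$, put $B^r=\{t:\operatorname{dist}(t,B)\le r\}$.
Except in the applications, $C$ and the constants in $\lesssim$ are absolute.
The probability space carries a uniform variable independent of the data.

Let $X_1,\dots,X_n$ be stationary with values in a Polish space and marginal law $P$.
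Their mixing coefficients are
\[
\beta(\ell)=\sup_k\E\operatorname*{ess\,sup}_{H\in\sigma(X_i:\,i\ge k+\ell)}|\PP(H\mid X_1,\dots,X_k)-\PP(H)|.
\]
Fix block lengths $a_1\ge a_2\ge1$ with $m=\lfloor n/(a_1+a_2)\rfloor\ge3$.
Let $\F$ be a class of measurable functions with $Pf=0$ and measurable envelope $F$.
We assume that $\F$ is pointwise measurable, that is, each of its members is a pointwise limit of a sequence from one countable subclass.
The VC dimension of its subgraphs is $\vc(\F)$.
Put
\begin{gather*}
\G_nf=n^{-1/2}\sum_{i=1}^nf(X_i),\qquad Z=\sup_{f\in\F}\G_nf,\qquad
\omega_k(a)=\sup_{f\in\F}\max_{j\le a}\Big\|\sum_{i=1}^jf(X_i)\Big\|_k,\\
\sigma_{P_0}(f,g)=\E(\G_nf\,\G_ng),\qquad\sigma_{P_1}(f,g)=\frac{ma_1}{n}\E(\G_{a_1}f\,\G_{a_1}g).
\end{gather*}

Given $b>0$, call a tight centered Gaussian process $G$ in $\ell^\infty(\F)$ \emph{admissible} if there is a probability measure $Q$ with
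\begin{equation}
\label{eq:adm}
\|F\|_{Q,2}\le b\quad\text{and}\quad\E(Gf-Gg)^2\le nQ(f-g)^2\quad\text{for all }f,g\in\F.
\end{equation}
The main example is the process $G_{P_0}$ with covariance $\sigma_{P_0}$.
If $\|F\|_{P,2}\le b$, it is admissible with $Q=P$ by Minkowski's inequality.
Below, $A\ge1$ is the absolute constant in the covering bound \eqref{eq:VC}.

\begin{theorem}
\label{thm:main}
Assume $\vc(\F)\le v$ and $\|F\|_{P,q}\le b$, where $v\ge1$, $b>0$ and $q\in[3,\infty]$.
Let $G$ be admissible with covariance $\sigma$, and put $K=2v\log(Am)$.
For each $\gamma\in(0,1)$ there exists $\tilde Z=_d\sup_{\F}Gf$ with
\[
\PP(|Z-\tilde Z|>13\Delta)\le C\gamma+2m\beta(a_2),
\]
where
\begin{equation}
\label{eq:Delta}
\Delta=\frac{bKn^{1/2}}{\gamma m^{1-1/q}}+\frac{K^{2/3}m^{1/3}\omega_3(a_1)}{\gamma^{1/3}n^{1/2}}+\frac{K^{1/2}}{\gamma^{1/2}}\|\sigma-\sigma_{P_1}\|_{\F^2}^{1/2}+\frac{K^{1/2}m^{1/2}\omega_2(a_2)}{\gamma^{1/2}n^{1/2}}.
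\end{equation}
\end{theorem}

Bounding $\omega_2$ and $\omega_3$ by the triangle inequality gives the main theorem of \citet{Qiu25}.

\begin{theorem}[\citealp{Qiu25}, Theorem 2]
\label{thm:Qiu}
Assume $\vc(\F)\le v$ and $\|F\|_{P,q}\le b$, where $v\ge1$, $b>0$ and $q\in[4,\infty]$.
Assume also that $\sup_{\F}\|f\|_{P,k}\le\delta_k\operatorname{ess\,inf}_PF$ with $\delta_k\in(0,1)$ for $k=2,3,4$.
For each $\gamma\in(0,1)$ there exists $\tilde Z_0=_d\sup_{\F}G_{P_0}f$ with
\[
\PP(|Z-\tilde Z_0|>\Delta_0)\le C\Big(\gamma+\frac{\log m}{m}\Big)+2m\beta(a_2),
\]
where $K_0=c_0v\log(Am/\delta_2\delta_3\delta_4)$ for an absolute constant $c_0$, and
\begin{align*}
\Delta_0&=\frac{bK_0n^{1/2}}{\gamma m^{1-1/q}}+\frac{b\delta_4K_0^{3/4}n^{1/2}}{\gamma^{1/2}m^{3/4}}+\frac{b\delta_3K_0^{2/3}n^{1/2}}{\gamma^{1/3}m^{2/3}}\\
&\quad+\frac{K_0^{1/2}}{\gamma^{1/2}}\|\sigma_{P_0}-\sigma_{P_1}\|_{\F^2}^{1/2}+\frac{b\delta_2K_0^{1/2}n^{1/2}}{(a_1/a_2)\gamma m^{1/2}}.
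\end{align*}
\end{theorem}

\begin{remark}
The proof shows that the second term of $\Delta_0$ and the term $(\log m)/m$ can be deleted.
The constants, which depend on $q$ in the original statement, are absolute.
The convention $v\ge1$ is implicit there: $v<1$ forces $\F$ to be a single function, and letting $v\to0$ would couple a lattice sum arbitrarily closely with a normal variable.
\end{remark}

\subsection{Proof sketch of Theorem~\ref{thm:main}}
We replace $\F$ by a net of radius $b/m$ and make the big blocks independent, and likewise the small blocks.
The first lemma is then applied twice, to the big blocks with target $G$ and to the small blocks with target $0$.

\begin{lemma}
\label{lem:compare}
Let $\xi_1,\dots,\xi_m$ be i.i.d.\ centered vectors in $\R^N$, where $N\le e^K$ and $K\ge1$, and let $S=\sum_i\xi_i$.
Let $\eta$ be any centered Gaussian vector in $\R^N$.
Let $q\in[3,\infty]$ and $\gamma\in(0,1)$, and put
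\[
\Lambda=\big\||\xi_1|_\infty\big\|_q,\qquad\mu=\max_j\|\xi_{1j}\|_3,\qquad D=|\cov(S)-\cov(\eta)|_\infty.
\]
If $\Delta>0$ is at least each of $K(m/\gamma)^{1/q}\Lambda$, $K^{2/3}(m/\gamma)^{1/3}\mu$ and $(KD/\gamma)^{1/2}$, then for all Borel $B\subset\R$,
\[
\PP\big(\max_jS_j\in B\big)\le\PP\big(\max_j\eta_j\in B^{4\Delta}\big)+C\gamma.
\]
\end{lemma}

The second lemma controls the error of passing to the net.

\begin{lemma}
\label{lem:net}
Let $\F$ be countable, with $v,b,q,K$ as in Theorem~\ref{thm:main}.
Let $f\mapsto\bar f$ map $\F$ into a subclass of size at most $e^K$, with $P|f-\bar f|\le2b/m$ for all $f$.
If $U_1,\dots,U_m$ are i.i.d.\ with law $P$, then
\[
\E\sup_{f\in\F}\sum_{i=1}^m|f-\bar f|(U_i)\le26\,bKm^{1/q}.
\]
\end{lemma}

\begin{remark}
Lemma~\ref{lem:net} concerns single observations, so we never need the complexity of the class of block sums.
The proof of Lemma 12 in \citet{Qiu25} bounds the VC dimension of that class by $v$, which is not valid in general.
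For example, indicators of points have dimension one, while their sums over blocks of length two have dimension at least two.
That step can be repaired with covering numbers, but here it does not arise.
\end{remark}

\section{Higher criticism asymptotics}
\label{sec:HC}
Let the test statistics $T_1,\dots,T_p$ be stationary with $\beta(\ell)\le\exp(-c_1\ell^{c_2})$, where $c_1,c_2>0$.
Write $L=\log p$, let $\Phi$ be the standard normal law, and let $\pi_0(\lambda)=\Phi\{|x|\ge\lambda\}$.
For a weight $\psi$, put $g_\lambda(x)=\psi(x)1_{\{|x|\ge\lambda\}}$, and let $\mu_0(\lambda)$ and $\sigma_0^2(\lambda)$ be the mean and variance of $g_\lambda$ under $\Phi$.
Define
\[
H_p=\sup_{\lambda\in[\lambda_1,\lambda_2]}\frac{\sum_{j=1}^p(g_\lambda(T_j)-\mu_0(\lambda))}{p^{1/2}\sigma_0(\lambda)}.
\]
We consider two weights, with $\alpha_1=L^c/p$ and $\alpha_2$ specified below.
\begin{itemize}
\item If $\psi=1$, $\pi_0(\lambda_1)=\alpha_2$ and $\pi_0(\lambda_2)=\alpha_1$, then $H_p=\HC_p^*$ with $p_j=\pi_0(|T_j|)$.
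\item If $\psi(x)=x^21_{\{|x|\le M\}}$ with $M=(2L)^{1/2}$, $\sigma_0^2(\lambda_1)=\alpha_2$ and $\sigma_0^2(\lambda_2)=\alpha_1$, then $H_p$ is the multi-level thresholding statistic $\MT_p^*$.
\end{itemize}
Let $\bar\psi=\sup\psi$, which is $1$ or $2L$.
Let $B_p^*$ denote a variable distributed as the supremum over $[\lambda_1,\lambda_2]$ of the centered Gaussian process with covariance $\cov_\Phi(g_\lambda,g_\nu)/(\sigma_0(\lambda)\sigma_0(\nu))$.
For $\psi=1$ this process is the standardized Brownian bridge.
The limit laws will have the form
\begin{equation}
\label{eq:limit}
\PP\Big(H_p\le\frac{2\log L+\frac12\log\log L+x}{(2\log L)^{1/2}}\Big)\to\exp\Big(-\frac{s}{2\pi^{1/2}}e^{-x}\Big).
\end{equation}

\begin{theorem}
\label{thm:gauss}
Let the pairs $(T_j,T_{j+k})$ be standard bivariate normal with correlations $\rho_k$, where $\sum_k|\rho_k|<\infty$ and $\sup_{k\ge1}|\rho_k|\le\rho_0<1$.
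Put $\kappa=(1-\rho_0)/(1+\rho_0)$.
Let $\psi=1$, $c>8+2/c_2$ and $\alpha_2=L^{-d}$ with $d>1/\kappa$.
Then $B_p^*$ can be constructed so that $|H_p-B_p^*|=O_{\PP}(L^{-\tau})$ for some $\tau>0$, and \eqref{eq:limit} holds with $s=1$.
The same coupling holds for the Gaussian process with the exact covariance of the process defining $H_p$, and the two covariances differ by $O(L^{-\kappa d}\log L)$ uniformly.
\end{theorem}

\subsection{Higher criticism and multi-level thresholding $t$-statistics}
Now let $T_j$ be Student's statistic of $Y_{1j},\dots,Y_{nj}$, with $0/0=0$, where $Y_1,\dots,Y_n$ are i.i.d.\ centered vectors in $\R^p$.
We scale the coordinates to have variance one.
Assume that, for fixed $\delta\in(0,1]$, $C_0<\infty$ and $\rho_0<1$,
\begin{equation}
\label{eq:moments}
\E|Y_{1j}|^{2+\delta}\le C_0\quad\text{and}\quad|\E Y_{1j}Y_{1k}|\le\rho_0\quad\text{for all }j\ne k.
\end{equation}

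\begin{theorem}
\label{thm:t}
Let $c>8+2/c_2$, $\alpha_2=p^{-d}$ with $d\in(0,1)$, and $L=o(n^{\delta/(4+2\delta)})$.
For either weight, $B_p^*$ can be constructed so that, for some $\tau>0$,
\[
|H_p-B_p^*|=O_{\PP}\Big(L^{-\tau}+\frac{p^{(1-d)/2}L^{1+\delta/2}}{\bar\psi\,n^{\delta/2}}\Big).
\]
If $p=n^{1/\theta}$ and $d>1-\delta\theta$, then \eqref{eq:limit} holds with $s=1-d$.
\end{theorem}

These two results contain Theorems 3--6 of \citet{Qiu25}, which assume $c>8+8/c_2$ and, respectively, $d>3/(2\kappa)$ or $d>\rho_0^2$.
The bivariate Cram\'er type expansion used there is replaced by the following rough bound, proved by the truncation method of \citet{Sha97}.

\begin{lemma}
\label{lem:joint}
Under \eqref{eq:moments}, there is $\zeta=\zeta(\rho_0)\in(0,1)$ such that $\PP(|T_j|\wedge|T_k|\ge\lambda)\le\pi_0(\lambda)^{1+\zeta}$ for $j\ne k$, whenever $\lambda$ and $n^{1/2}/\lambda$ exceed a constant depending on $\delta$, $C_0$ and $\rho_0$.
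\end{lemma}

\section{Proof of Theorems~\ref{thm:gauss} and \ref{thm:t}}
\label{pf:HC}
In this section $p$ is large, constants may depend on the fixed parameters, and estimates are uniform in $\lambda,\nu\in[\lambda_1,\lambda_2]$.
Mills' ratio gives $\lambda_1\to\infty$, $\lambda_2\le M$ and
\begin{equation}
\label{eq:size}
\alpha_1/2\le\sigma_0^2(\lambda)\le\alpha_2,\qquad\sigma_0^2(\lambda)\asymp\bar\psi^2\pi_0(\lambda).
\end{equation}
For the second weight, this uses $\lambda_1^2\asymp L$ and $\pi_0(\lambda_2)\ge\alpha_1/\bar\psi^2\ge2\pi_0(M)$.
Let $P$ be the law of $T_1$, put $f_\lambda=(g_\lambda-Pg_\lambda)/\sigma_0(\lambda)$, and let $\F=\{f_\lambda:\lambda\in[\lambda_1,\lambda_2]\}$.
This class has the constant envelope $b=\bar\psi(2/\alpha_1)^{1/2}\lesssim p^{1/2}L^{1-c/2}$.
Put $a_2=\lceil(3L/c_1)^{1/c_2}\rceil$, so that $\beta(a_2)\le p^{-3}$.

\subsubsection*{Step 1: Estimating the marginal law}
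Put $r=0$ in the Gaussian case and $r=L^{1+\delta/2}n^{-\delta/2}=o(L^{-1-\delta/2})$ for $t$-statistics.
In the latter case let $S=\sum_iY_{i1}$ and $V^2=\sum_iY_{i1}^2$.
\citet{JSW03} proved that
\[
\frac{\PP(S/V\ge x)}{\Phi[x,\infty)}=1+O\Big(\frac{(1+x)^{2+\delta}}{n^{\delta/2}}\Big)\quad\text{for }0\le x\le(n^{\delta/2}/C_0)^{1/(2+\delta)}.
\]
Moreover,
\begin{equation}
\label{eq:student}
|T_1|\ge x\quad\Longleftrightarrow\quad|S|/V\ge x\big(n/(n+x^2-1)\big)^{1/2}.
\end{equation}
For $x\le2M$, this change of threshold multiplies the normal tail by $1+O(L^2/n)=1+O(r)$.
Hence $\PP(|T_1|\ge x)=(1+O(r))\pi_0(x)$ on $[0,2M]$.
Integrating over the level sets of $g_\lambda^k$ gives $|Pg_\lambda^k-\Phi g_\lambda^k|\lesssim r\bar\psi^k\pi_0(\lambda)$ for $k=1,2$.
Since $g_\lambda g_\nu=g_{\lambda\vee\nu}^2$, it follows from \eqref{eq:size} that
\begin{equation}
\label{eq:marginal}
\Big|H_p-\sup_{\F}\G_pf\Big|\lesssim\frac{r(p\alpha_2)^{1/2}}{\bar\psi},\qquad Pf_\lambda f_\nu=\cov_\Phi(f_\lambda,f_\nu)+O(r).
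\end{equation}

\subsubsection*{Step 2: Estimating the serial covariances}
Let $e_k=\sup_{\lambda,\nu}|\E f_\lambda(T_1)f_\nu(T_{1+k})|$ and $e=\sum_{k=1}^{p-1}e_k$.
In the Gaussian case, the derivative of a bivariate normal quadrant probability with respect to the correlation is the density at the corner \citep{Pla54}.
At the corners $(\pm\lambda,\pm\nu)$ this density is $\lesssim\exp(-(\lambda^2+\nu^2)/(2+2\rho_0))$.
Also $\sigma_0(\lambda)\gtrsim\lambda^{-1/2}e^{-\lambda^2/4}$.
Thus $e_k\lesssim|\rho_k|\lambda_1\exp(-\kappa\lambda_1^2/2)$, and $e\lesssim L^{-\kappa d}\log L$.

For $t$-statistics, let $\lambda\le\nu$ and $j\ne k$.
The probability $\PP(|T_j|\ge\lambda,|T_k|\ge\nu)$ is at most $\pi_0(\lambda)^{1+\zeta}$ by Lemma~\ref{lem:joint}, and it is $\lesssim\pi_0(\nu)$ by Step 1.
Taking the geometric mean and using \eqref{eq:size} gives $e_k\lesssim p^{-d\zeta/2}$.
For $k>a_2$ we use instead $e_k\lesssim b^2\beta(k)\lesssim p^{-2}$.
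Hence $e\lesssim a_2p^{-d\zeta/2}+p^{-1}$.

In both cases we can fix $\tau>0$ with $r+e\lesssim L^{-1-6\tau}$ and $c\ge8+2/c_2+24\tau$.
Uniformly in $a\le p$,
\begin{equation}
\label{eq:cov}
\E(\G_af_\lambda\,\G_af_\nu)=\cov_\Phi(f_\lambda,f_\nu)+O(r+e).
\end{equation}
Taking $a=p$ gives the covariance assertion in Theorem~\ref{thm:gauss}.

\subsubsection*{Step 3: Applying Theorem~\ref{thm:main}}
The class $\F$ is pointwise measurable, because $f_\lambda(x)$ is left continuous in $\lambda$.
Its subgraphs have the form
\[
\{|x|\ge\lambda,\ t<u\psi(x)+u'\}\cup\{|x|<\lambda,\ t<u'\},\qquad u,u'\in\R,
\]
so $\vc(\F)$ is bounded by an absolute constant \citep[Lemmas 2.6.15 and 2.6.17]{VW96}.
The process $G$ with covariance $\cov_\Phi$ is admissible with $Q=\Phi$, and its supremum has the law of $B_p^*$.

Apply Theorem~\ref{thm:main} with sample size $p$, $q=\infty$ and $a_1=\lceil L^{1+6\tau}\rceil a_2$.
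Then $K\asymp L$ and $m\asymp p/a_1$.
By \eqref{eq:cov},
\[
\|\sigma-\sigma_{P_1}\|_{\F^2}\lesssim L^{-1-6\tau},\qquad\omega_2^2(a)\lesssim a,\qquad\omega_3^3(a_1)\le a_1b\,\omega_2^2(a_1)\lesssim a_1^2b.
\]
Since $bL^2a_1p^{-1/2}\lesssim L^{4+1/c_2+6\tau-c/2}\le L^{-6\tau}$, we obtain
\[
\gamma\Delta\lesssim bLa_1p^{-1/2}+(bL^2a_1p^{-1/2})^{1/3}+L^{-3\tau}\lesssim L^{-2\tau}.
\]
Taking $\gamma=L^{-\tau}$ and using \eqref{eq:marginal} proves the couplings with $B_p^*$.
By \eqref{eq:cov}, the same estimates apply to $G=G_{P_0}$.

\subsubsection*{Step 4: Deriving the limit law}
Let $\mathbb W$ be the isonormal Gaussian process on $L_2(\Phi)$.
We may take $Gf_\lambda=(\mathbb Wg_\lambda-\mu_0(\lambda)\mathbb W1)/\sigma_0(\lambda)$.
The function $u(\lambda)=\Phi g_\lambda^2$ is continuous and decreasing, and $\Phi g_\lambda g_\nu=u(\lambda)\wedge u(\nu)$.
So $\mathbb Wg_\lambda=\mathbb B(u(\lambda))$ for a Brownian motion $\mathbb B$.
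Since $\mu_0^2\le\pi_0u\lesssim\alpha_2u$,
\[
Gf_\lambda=(1+O(\alpha_2))\,u(\lambda)^{-1/2}\,\mathbb B(u(\lambda))+O(\alpha_2^{1/2})|\mathbb W1|.
\]
The theorem of \citet{DE56} states that, as $t\to\infty$,
\[
\PP\Big(\sup_{1\le u\le e^t}\frac{\mathbb B(u)}{u^{1/2}}\le\frac{2\log t+\frac12\log\log t+x}{(2\log t)^{1/2}}\Big)\to\exp\Big(-\frac{e^{-x}}{2\pi^{1/2}}\Big).
\]
By scaling, it applies with $t=\log(u(\lambda_1)/u(\lambda_2))\sim sL$.
Replacing $t$ by $L$ in the threshold shifts $x$ by $\log s+o(1)$.
Under the stated conditions all the errors above are $o_{\PP}((\log L)^{-1/2})$, and \eqref{eq:limit} follows.\qed

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:Qiu}}
\label{pf:GA}
We use three classical facts.
\begin{enumerate}
\item[(i)] \emph{VC covering bound} \citep[Theorem 2.6.7]{VW96}.
Let $\vc(\F)\le v$ with $v\ge1$, and let $R$ be a probability measure with $\|F\|_{R,2}\le b$.
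The number of closed balls of radius $\varepsilon b$, centered in $\F$, needed to cover $\F$ satisfies
\begin{equation}
\label{eq:VC}
N(\varepsilon b,\F,L_2(R))\le(A/\varepsilon)^{2v},\qquad0<\varepsilon<1.
\end{equation}
\item[(ii)] \emph{Dudley's inequality} \citep[Corollary 2.2.8]{VW96}.
If $G$ is a centered Gaussian process on a countable set $\F$ and $\|Gf-Gg\|_2\le d(f,g)$ for a semimetric $d$, then
\[
\E\sup_{d(f,g)\le r}|Gf-Gg|\lesssim\int_0^r(1+\log N(\varepsilon/2,\F,d))^{1/2}\,d\varepsilon.
\]
\item[(iii)] \emph{Strassen's theorem} (\citealp{Str65}; \citealp[Lemma 4.1]{CCK14}).
If $\PP(Z\in B)\le\PP(Z'\in B^r)+\varepsilon$ for all Borel $B\subset\R$, then there exists $\tilde Z=_dZ'$ with $\PP(|Z-\tilde Z|>r)\le\varepsilon$.
\end{enumerate}

We may assume that $\F$ is countable.
Indeed, the countable subclass given by pointwise measurability has the same empirical supremum.
It is dense in $L_2(Q)$ by dominated convergence, and hence in the intrinsic semimetric of $G$.
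A tight Gaussian process has continuous paths in that semimetric \citep[Example 1.5.10]{VW96}, so the Gaussian supremum is also unchanged.

\subsubsection*{Step 1: Choosing a net}
Let $R=(P+Q)/2$.
By \eqref{eq:VC}, there are a subclass $\F_0$ of size at most $e^K$ and a map $f\mapsto\bar f\in\F_0$ with $\|f-\bar f\|_{R,2}\le b/m$.
In particular, $P|f-\bar f|\le2b/m$.
By \eqref{eq:adm}, Dudley's inequality applies with $d(f,g)=(2n)^{1/2}\|f-g\|_{R,2}$ and gives
\begin{equation}
\label{eq:netG}
\E\sup_{\F}|Gf-G\bar f|\lesssim bn^{1/2}\int_0^{1/m}(v\log(2A/\varepsilon))^{1/2}\,d\varepsilon\lesssim\frac{b(nK)^{1/2}}{m}\le\gamma\Delta.
\end{equation}

\subsubsection*{Step 2: Treating independent blocks}
For $k=1,2$, let $(U_{ij})$ be an $m\times a_k$ array whose rows are independent copies of $(X_1,\dots,X_{a_k})$.
Put $S_k^*f=n^{-1/2}\sum_{i,j}f(U_{ij})$.
Each column is an i.i.d.\ sample from $P$, and there are $a_k\le n/m$ columns.
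Applying Lemma~\ref{lem:net} to each column,
\begin{equation}
\label{eq:netS}
\E\sup_{\F}|S_k^*f-S_k^*\bar f|\lesssim\frac{a_k}{n^{1/2}}\,bKm^{1/q}\le\gamma\Delta.
\end{equation}
By Markov's inequality, each supremum in \eqref{eq:netG} and \eqref{eq:netS} exceeds $\Delta$ with probability at most $C\gamma$.

The vectors $\xi_i=(n^{-1/2}\sum_jf(U_{ij}))_{f\in\F_0}$ are i.i.d.\ and centered.
In the notation of Lemma~\ref{lem:compare}, $\Lambda\le a_kb/n^{1/2}\le bn^{1/2}/m$ and $\mu\le\omega_3(a_1)/n^{1/2}$.
For $k=1$ take $\eta=(Gf)_{f\in\F_0}$, so that $D\le\|\sigma-\sigma_{P_1}\|_{\F^2}$.
For $k=2$ take $\eta=0$, so that $D\le m\omega_2^2(a_2)/n$.
In both cases the number $\Delta$ in \eqref{eq:Delta} meets the conditions of the lemma.

For $k=1$, we pass to the net, apply the lemma, and return to $\F$.
This gives, for every Borel $B$,
\begin{equation}
\label{eq:big}
\PP\Big(\sup_{\F}S_1^*f\in B\Big)\le\PP\Big(\sup_{\F}Gf\in B^{6\Delta}\Big)+C\gamma.
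\end{equation}
For $k=2$, apply the lemma to $\xi_i$ and to $-\xi_i$ with $B=[5\Delta,\infty)$.
As $0\notin B^{4\Delta}$, together with \eqref{eq:netS} this gives
\begin{equation}
\label{eq:small}
\PP(\|S_2^*\|_{\F}>6\Delta)\le C\gamma.
\end{equation}

\subsubsection*{Step 3: Returning to the dependent sample}
Cut the sample into $m$ big blocks of length $a_1$, alternating with $m$ small blocks of length $a_2$, and a remainder.
Write $\G_n=S_1+S_2+S_3$ accordingly.
The remainder has fewer than $n/m$ terms, so $\E\|S_3\|_{\F}\le bn^{1/2}/m\le\gamma\Delta$.

Consecutive big blocks are separated by $a_2$ observations.
By the definition of $\beta$, replacing the last of them by an independent copy changes their joint law by at most $\beta(a_2)$ in total variation.
By induction, their joint law is within $m\beta(a_2)$ of the product law.
The same holds for the small blocks, since $a_1\ge a_2$.
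Thus \eqref{eq:big} and \eqref{eq:small} hold for $S_1$ and $S_2$, each with an extra term $m\beta(a_2)$.
Therefore
\begin{align*}
\PP(Z\in B)&\le\PP\Big(\sup_{\F}S_1f\in B^{7\Delta}\Big)+\PP(\|S_2\|_{\F}>6\Delta)+\PP(\|S_3\|_{\F}>\Delta)\\
&\le\PP\Big(\sup_{\F}Gf\in B^{13\Delta}\Big)+C\gamma+2m\beta(a_2).
\end{align*}
Strassen's theorem now yields Theorem~\ref{thm:main}.

For Theorem~\ref{thm:Qiu}, take $G=G_{P_0}$ and note that $\omega_k(a)\le ab\delta_k$ and $a_1\le n/m$.
With $c_0=2\cdot13^2$ we have $K_0\ge13^2K$.
The four terms of $13\Delta$ are then at most the first, third, fourth and fifth terms of $\Delta_0$, respectively.\qed

\section{Proofs of Lemmas~\ref{lem:compare}--\ref{lem:joint}}
\label{pf:lemmas}
\subsection{Proof of Lemma~\ref{lem:compare}}
\label{pf:compare}
Multiplying all vectors by $K/\Delta$, we may assume $\Delta=K$.
The hypotheses become
\begin{equation}
\label{eq:scaled}
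\Lambda\le(\gamma/m)^{1/q},\qquad m\mu^3\le\gamma K,\qquad D\le\gamma K.
\end{equation}
Let $g$ be the convolution of $1_{B^{2K}}$ with a fixed smooth density rescaled to have support $[-K,K]$.
Then $1_{B^K}\le g\le1_{B^{3K}}$, and the first three derivatives of $g$ are $O(1/K)$.
Put $h(x)=g(\log\sum_je^{x_j})$.
Since $0\le\log\sum_je^{x_j}-\max_jx_j\le K$,
\[
1_B(\max_jx_j)\le h(x)\le1_{B^{4K}}(\max_jx_j).
\]
It is therefore enough to prove $|\E h(S)-\E h(\eta)|\lesssim\gamma$.

Let $w_j(x)=e^{x_j}/\sum_ke^{x_k}$ and $\langle y\rangle=\sum_jw_j(x)y_j$, and multiply vectors coordinatewise.
The derivative of $\langle y\rangle$ in direction $z$ is $\langle yz\rangle-\langle y\rangle\langle z\rangle$, so
\begin{align*}
\nabla^2h(x)[y,y]&=g'\langle y^2\rangle+(g''-g')\langle y\rangle^2,\\
\nabla^3h(x)[y,y,z]&=g'\langle y^2z\rangle+(g''-g')\big(\langle y^2\rangle\langle z\rangle+2\langle y\rangle\langle yz\rangle\big)+(g'''-3g''+2g')\langle y\rangle^2\langle z\rangle.
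\end{align*}
By H\"older's inequality, whenever $|y_j|\le u_j$ and $|z_j|\le2u_j$ for all $j$,
\begin{equation}
\label{eq:deriv}
\sum_{j,k}|\partial_j\partial_kh(x)|\lesssim\frac1K,\qquad|\nabla^3h(x)[y,y,z]|\lesssim\frac1K\sum_jw_j(x)u_j^3.
\end{equation}

Take $\eta$ independent of the $\xi_i$, and let $W_t=t^{1/2}S+(1-t)^{1/2}\eta$.
Fix $t\in(0,1)$, and write $\xi=\xi_1$ and $V=W_t-t^{1/2}\xi$.
Let $\xi'$ be a copy of $\xi$ and $\vartheta$ a uniform variable on $(0,1)$, with $V,\xi,\xi',\vartheta$ independent.
Since $\E\nabla h(V)[\xi]=0$, the fundamental theorem of calculus gives
\[
t^{-1/2}\E\nabla h(W_t)[S]=mt^{-1/2}\E\nabla h(V+t^{1/2}\xi)[\xi]=m\E\nabla^2h(V+\vartheta t^{1/2}\xi)[\xi,\xi].
\]
Gaussian integration by parts and the first bound in \eqref{eq:deriv} give
\begin{align*}
(1-t)^{-1/2}\E\nabla h(W_t)[\eta]&=\E\tr(\cov(\eta)\nabla^2h(W_t))\\
&=m\E\nabla^2h(V+t^{1/2}\xi')[\xi,\xi]+O(D/K),
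\end{align*}
because $V+t^{1/2}\xi'$ has the law of $W_t$ and is independent of $\xi$, and $m\cov(\xi)=\cov(S)$.
The difference of the two left sides is $2\frac{d}{dt}\E h(W_t)$.

Put $u_j=|\xi_j|\vee|\xi'_j|$.
The segment from $\vartheta t^{1/2}\xi$ to $t^{1/2}\xi'$ lies in the box $\{z:|z_j|\le u_j\text{ for all }j\}$.
If $|u|_\infty\le1$, then $w_j(V+z)\le e^2w_j(V)$ on this box.
In any case the weights sum to one.
The mean value theorem and \eqref{eq:deriv} therefore give
\[
\Big|\frac{d}{dt}\E h(W_t)\Big|\lesssim\frac DK+\frac mK\E\sum_jw_j(V)u_j^3+\frac mK\E|u|_\infty^31_{\{|u|_\infty>1\}}.
\]
As $V$ and $u$ are independent, the first expectation on the right is at most $2\mu^3$.
The second is at most $2\Lambda^q\le2\gamma/m$ if $q<\infty$, and it vanishes if $q=\infty$.
By \eqref{eq:scaled} the derivative is $O(\gamma)$, and integration over $t$ finishes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:net}}
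\label{pf:net}
Write $h_f=|f-\bar f|$.
Let $(U_i')$ be an independent copy of $(U_i)$, and let $\varepsilon_i$ be independent random signs.
Since $2mPh_f\le4b$, Jensen's inequality gives the first step in
\[
\E\sup_f\sum_ih_f(U_i)-4b\le\E\sup_f\sum_i\big(h_f(U_i)-2h_f(U_i')\big)\le\E\sup_f\sum_i(3\varepsilon_i-1)h_f(U_i).
\]
For the second step, exchange $U_i$ and $U_i'$ whenever $\varepsilon_i=-1$.
The $i$th summand becomes $\frac12(3\varepsilon_i-1)h_f(U_i)+\frac12(-3\varepsilon_i-1)h_f(U_i')$, and the two resulting suprema have the same law.

Condition on $(U_i)$ and put $M=\max_iF(U_i)$, which we may assume positive.
Apply \eqref{eq:VC} to the empirical measure.
It gives at most $e^K$ functions $g\in\F$ such that every $f$ satisfies $\sum_i|f-g|(U_i)\le M$ for one of them.
Hence $(h_f(U_i))_i$ is within $\ell_1$ distance $M$ of $(|g-\bar f|(U_i))_i$, which is one of at most $e^{2K}$ vectors $y\in[0,2M]^m$.
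For each such $y$ and $s=1/(9M)$,
\[
\E_\varepsilon\exp\Big(s\sum_i(3\varepsilon_i-1)y_i\Big)\le\exp\Big(\sum_i\big(\tfrac92s^2y_i^2-sy_i\big)\Big)\le1.
\]
By Jensen's inequality, the expected maximum of $\sum_i(3\varepsilon_i-1)y_i$ over these vectors is at most $2K/s=18KM$.
The approximation by $y$ costs at most $4M$.
Since $\E M\le bm^{1/q}$, the total is at most $4b+(18K+4)bm^{1/q}\le26\,bKm^{1/q}$.\qed

\subsection{Proof of Lemma~\ref{lem:joint}}
Fix $\varepsilon\in(0,1/4)$ so small that $s=(1-4\varepsilon)^2/(1+\rho_0+2\varepsilon)>1/2$.
All limits are as $\lambda\to\infty$ and $\lambda/n^{1/2}\to0$.
Put $y=\varepsilon n^{1/2}/\lambda$.
For a fixed coordinate $j$, let $S_j=\sum_iY_{ij}$ and $V_j^2=\sum_iY_{ij}^2$.
Let $N_j$ count the terms with $|Y_{ij}|>y$, and let $\tilde S_j$ be the sum of the other terms.
By \eqref{eq:moments}, $\E N_j=o(\lambda^2)$ and $\E\tilde S_j=o(\lambda n^{1/2})$.
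Hence, eventually,
\[
\PP(N_j>\varepsilon^2\lambda^2)\le\exp(-2\lambda^2+e^{2/\varepsilon^2}\E N_j)\le e^{-\lambda^2},\qquad\PP(V_j<(1-\varepsilon)n^{1/2})\le e^{-\lambda^2}.
\]
The second bound is Hoeffding's inequality for $Y_{ij}^2\wedge C_1$, where the constant $C_1$ is chosen so that $\E(Y_{ij}^2\wedge C_1)\ge1-\varepsilon$.

Outside these two events, $|S_j-\tilde S_j|\le N_j^{1/2}V_j\le\varepsilon\lambda V_j$ by Cauchy--Schwarz.
By \eqref{eq:student}, $|T_j|\ge\lambda$ then implies $|\tilde S_j|\ge(1-2\varepsilon)\lambda V_j\ge(1-3\varepsilon)\lambda n^{1/2}$.
If this also holds for $k$, then one of $\tilde S_j\pm\tilde S_k$ differs from its mean by at least $2(1-4\varepsilon)\lambda n^{1/2}$.
The centered summands are bounded by $4y$ and have variance at most $2+2\rho_0+o(1)$.
Bernstein's inequality gives
\[
\PP(|T_j|\wedge|T_k|\ge\lambda)\le4e^{-\lambda^2}+4e^{-s\lambda^2}.
\]
Since $s>1/2$ and $\pi_0(\lambda)=e^{-(1/2+o(1))\lambda^2}$, the lemma follows.\qed

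\end{document}
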